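\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}

\title[Mixed fourth moments and a level-one inequality]
{Mixed fourth moments of automorphic forms and a level-one inequality for Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Generalized Riemann Hypothesis (GRH) and the Generalized Ramanujan Conjecture (GRC), Guo obtained an asymptotic formula for the mixed moment of type $(2,2)$ of a Hecke--Maass cusp form and an Eisenstein series. We give a short proof of this formula, with the same error term and uniformly in both spectral parameters. In place of shifted moments of $L$-functions in short intervals, we use an inequality of Chang type for the averages of Hecke eigenvalues over an arbitrary set of forms. Combined with Soundararajan's pointwise bound and the Cauchy--Schwarz inequality, it controls the whole discrete spectrum at once.
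\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The random wave model predicts that automorphic forms of large eigenvalue have Gaussian values and that distinct forms are independent. We work on the modular surface $\mathbb X=\SL(2,\mathbb Z)\backslash\mathbb H$, with the measure $\mathrm d\mu=y^{-2}\dd x\dd y$ and the inner product $\langle f,g\rangle=\int_{\mathbb X}f\bar g\dd\mu$. All Hecke--Maass cusp forms are taken real and of norm one. We fix an orthonormal basis $\{\phi_j\}$ of such forms, with spectral parameters $t_j>0$ and Hecke eigenvalues $\lambda_j(n)$. The unitary Eisenstein series is denoted by $E_T(z)=E(z,\frac12+iT)$.

For second moments the prediction is quantum unique ergodicity. It is a theorem of Lindenstrauss \cite{Lin} and Soundararajan \cite{SoundQUE} for cusp forms, and of Luo and Sarnak \cite{LS} for Eisenstein series. The fourth moment of a cusp form was evaluated by Buttcane and Khan \cite{BK} under the Lindel\"of Hypothesis, and a recent preprint of Zhu \cite{Zhu} treats it unconditionally. For two orthogonal cusp forms, Hua, Huang and Li \cite{HHL} showed under GRH and GRC that $\langle f^2,g^2\rangle\to3/\pi$.

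\subsection{The mixed fourth moment}
When one of the two forms is an Eisenstein series, the cusp contributes a second main term. This is the main result of Guo \cite[Theorem 1.1]{Guo}, and our purpose is to give a simpler proof of it.

\begin{theorem}\label{thm:main}
Assume GRH and GRC, and let $\varepsilon>0$. For every Hecke--Maass cusp form $\phi$, with spectral parameter $t_\phi$, and every $T\ge1$,
\[
\int_{\mathbb X}\phi^2|E_T|^2\dd\mu
=\frac3\pi\Big[\log\big(\tfrac14+t_\phi^2\big)+\log\big(\tfrac14+T^2\big)\Big]
+O_\varepsilon\big((\log(T+t_\phi))^{1/2+\varepsilon}\big).
\]
\end{theorem}

\begin{remark}
No relation between $T$ and $t_\phi$ is imposed at any stage of the proof. GRH is used only for $\zeta(s)$ and for the $L$-functions of $\phi_j$, $\Sym^2\phi$, $\Sym^2\phi\times\phi_j$ and $\Sym^2\phi\times\Sym^2\phi$. The paper \cite{Guo} also contains a variant for truncated Eisenstein series, which we do not discuss.
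\end{remark}

\subsection{A fractional mixed moment of $L$-functions}
Put $X=T+t_\phi$. The gamma factors that occur in the problem are modelled by
\begin{equation}\label{eq:h}
h(t)=\frac{t^2+\frac14}{(t^2+1)^{3/2}}\,e^{-t^2/X^2}
\prod_{U\in\{T,\,t_\phi\}}\prod_\pm\big(1+(t\pm2U)^2\big)^{-1/8},
\end{equation}
where the outer product has two factors even if $T=t_\phi$. Define
\[
w_j=\frac{2\pi h(t_j)}{L(1,\Sym^2\phi_j)}>0,\qquad
\cL_j=|L(\tfrac12,\phi_j)|^{3/2}\,|L(\tfrac12,\Sym^2\phi\times\phi_j)|^{1/2}\,|L(\tfrac12+2iT,\phi_j)|,
\]
and let $\cJ$ be the set of $j$ such that $\phi_j$ is even and $t_j\le2X$. Theorem \ref{thm:main} reduces to the following estimate.

\begin{theorem}\label{thm:moment}
Assume GRH and GRC. For every $\varepsilon>0$,
\[
\sum_{j\in\cJ}w_j\cL_j\ll_\varepsilon(\log X)^{1/2+\varepsilon}.
\]
\end{theorem}

\subsection{Ideas of the proof}
The reduction to a fractional moment, by Parseval's identity and Watson's formula, is that of \cite{HHL,Guo}. The main term comes from Zagier's regularization \cite{Zag}, as in \cite{GuoCubic,Guo}. The simplification lies in the treatment of the moment.

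In \cite{HHL,Guo}, as in earlier work of Lester and Radziwi\l\l\ \cite{LR}, fractional moments are bounded by Soundararajan's method \cite{Sound}. One counts the forms with $\log\cL_j>V$, choosing parameters differently in several ranges of $V$, and then integrates over $V$. We instead take an arbitrary set $\cE$ of forms, of total weight about $e^{-m}$, and bound the \emph{average} of $\log\cL_j$ over $\cE$. Under GRH, $\log\cL_j$ has a majorant which is linear in $\lambda_j(p)$ and $\lambda_j(p^2)$, so only the averages $\lambda_\cE(n)$ of the Hecke eigenvalues matter. We show that
\begin{equation}\label{eq:chang}
\sum_{p\le X^{1/(20m)}}\lambda_\cE(p)^2\le2m.
\end{equation}
The Cauchy--Schwarz inequality then gives
$\min_{j\in\cE}\cL_j\ll e^{(1-\varepsilon)m}(\log X)^{1/2+7\varepsilon}$,
by one computation valid for all $m$. Applying this to the level sets of $\cL_j$ proves Theorem \ref{thm:moment}.

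Inequality \eqref{eq:chang} is an analogue of the level-one inequality for Boolean functions (Talagrand \cite{Tal}) and of Chang's lemma \cite{Chang}. We prove it by the familiar argument from that setting, namely duality and a bound of Khintchine type. From \cite{Sound} we retain the pointwise majorant, in the general form due to Chandee \cite{Chandee}, and the idea of cutting the primes into two ranges that depend on the level.

Two further choices shorten the argument. First, $h$ is itself a test function for the Kuznetsov formula, and $1/L(1,\Sym^2\phi_j)$ is already present in the triple products. So there are no short intervals, no cases according to the relative size of $T$ and $t_\phi$, and no harmonic weights to remove. Trivial bounds for Kloosterman sums and Bessel functions suffice. Second, the squares of primes are also averaged over $\cE$. This dispenses with GRH for $\Sym^2\phi_j$ and its twists by $\Sym^2\phi$ and $\Sym^4\phi$, and with the separate treatment of $\phi_j=\phi$.

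\subsection{Plan of the paper}
Section \ref{sec:2} collects the standard facts that we use. Section \ref{sec:3} deduces Theorem \ref{thm:main} from Theorem \ref{thm:moment}, and Section \ref{sec:4} proves Theorem \ref{thm:moment}. No result of \cite{GuoCubic,Guo,HHL} is assumed.

\medskip
\textbf{Notation.} The letters $p,q$ denote primes, and $\ell=\log\log X$. Implied constants are absolute unless a dependence is indicated. If $X$ is bounded, then $\phi$ lies in a finite set and $T$ in a compact one, and both theorems hold by continuity. We therefore suppose that $X$ is large. GRH and GRC are assumed from now on.

\section{Preliminaries}\label{sec:2}

\subsection{Automorphic forms}
Let $\xi(s)=\pi^{-s/2}\Gamma(\frac s2)\zeta(s)$ and $\varphi(s)=\xi(2s-1)/\xi(2s)$. The series $E(z,s)$ has constant term $y^s+\varphi(s)y^{1-s}$, and residue $3/\pi$ at $s=1$. With $\eta_t(n)=\sum_{ab=n}(a/b)^{it}$,
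\begin{equation}\label{eq:fourier}
E_T(z)=y^{\frac12+iT}+\varphi(\tfrac12+iT)y^{\frac12-iT}
+\frac{2\sqrt y}{\xi(1+2iT)}\sum_{n\ne0}\eta_T(|n|)K_{iT}(2\pi|n|y)e^{2\pi inx},
\end{equation}
and $|\varphi(\frac12+iT)|=1$. The Hecke eigenvalues are real and satisfy
\begin{equation}\label{eq:hecke}
\lambda_j(m)\lambda_j(n)=\sum_{d\mid(m,n)}\lambda_j(mn/d^2).
\end{equation}
GRC states that the Satake parameters $\alpha_j(p)^{\pm1}$ have modulus one. In particular $-1\le\lambda_j(p^2)\le3$. Since $\phi$ has level one, $\Sym^2\phi$ is cuspidal \cite{GJ}. Hence $L(s,\Sym^2\phi)$ and $L(s,\Sym^2\phi\times\phi_j)$ are entire, and $L(s,\Sym^2\phi\times\Sym^2\phi)$ has a simple pole at $s=1$.

\subsection{Rankin--Selberg theory and Watson's formula}
We write $\Lambda$ for completed $L$-functions, so that
$\Lambda(s,\Sym^2\phi)=\pi^{-3s/2}\Gamma(\frac s2)\Gamma(\frac s2+it_\phi)\Gamma(\frac s2-it_\phi)L(s,\Sym^2\phi)$.
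Unfolding gives
\begin{equation}\label{eq:RS}
\int_{\mathbb X}\phi^2E(\cdot,s)\dd\mu=\frac{\xi(s)}{2\xi(2s)}\,\frac{\Lambda(s,\Sym^2\phi)}{\Lambda(1,\Sym^2\phi)}.
\end{equation}
If $\phi_j$ is odd, then $\langle\phi^2,\phi_j\rangle=0$. If $\phi_j$ is even, Watson's formula \cite{Wat} and unfolding (see \cite{LS}) give, respectively,
\begin{align}
|\langle\phi^2,\phi_j\rangle|^2&=\frac{\Lambda(\frac12,\phi_j)\Lambda(\frac12,\Sym^2\phi\times\phi_j)}{8\Lambda(1,\Sym^2\phi)^2\Lambda(1,\Sym^2\phi_j)},\label{eq:watson}\\
|\langle|E_T|^2,\phi_j\rangle|^2&=\frac{|\Lambda(\frac12,\phi_j)\Lambda(\frac12+2iT,\phi_j)|^2}{2|\xi(1+2iT)|^4\Lambda(1,\Sym^2\phi_j)}.\label{eq:unfold}
\end{align}

\subsection{Stirling's formula}
Up to constants, the gamma factors in \eqref{eq:watson} and \eqref{eq:unfold} are $\gamma_{t_\phi}(t_j)^2$ and $\gamma_T(t_j)^2$, where
\[
\gamma_U(t)=\frac{|\Gamma(\frac14+\frac{it}2)|^2\prod_\pm|\Gamma(\frac14+\frac{it}2\pm iU)|}{|\Gamma(\frac12+it)|\,|\Gamma(\frac12+iU)|^2}
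\asymp\frac{\exp(-\frac\pi2\max(|t|-2U,0))}{(1+|t|)^{1/2}\prod_\pm(1+|t\pm2U|)^{1/4}}.
\]
Comparison with \eqref{eq:h} shows that
\begin{equation}\label{eq:gamma}
\gamma_{t_\phi}(t)\gamma_T(t)\ll
\begin{cases}h(t),&|t|\le2X,\\ e^{-|t|},&|t|>2X.\end{cases}
\end{equation}
For $t\ge0$ let $D(t)=1+\min(t,|t-2T|,|t-2t_\phi|)$. One of the numbers $1+t+2T$ and $1+t+2t_\phi$ exceeds $X$, and the other exceeds $1+t$. Therefore
\[
(1+t)h(t)\ll X^{-1/4}D(t)^{-3/4}e^{-t^2/X^2},\qquad
(1+t)^{1/2}h(t)\ll X^{-1/4}D(t)^{-5/4}.
\]
Since $\int_{\mathbb R}(1+|t-a|)^{-3/4}e^{-t^2/X^2}\dd t\ll X^{1/4}$ uniformly in $a$, we obtain
\begin{equation}\label{eq:mass}
\int_{\mathbb R}(1+|t|)h(t)\dd t\ll1,\qquad
\int_{\mathbb R}(1+|t|)^{1/2}h(t)\dd t\ll X^{-1/4}.
\end{equation}

\subsection{Consequences of GRH}
Besides the Lindel\"of bound \cite[Corollary 5.20]{IK}, we need two standard estimates. The first is Soundararajan's majorant. For $x>1$ put
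\[
v_x(n)=n^{-1/\log x}\max\Big(0,1-\frac{\log n}{\log x}\Big),
\]
so that $0\le v_x(n)\le1$ and $1-v_x(n)\le2\log n/\log x$.

\begin{lemma}[{\cite[Theorem 2.1]{Chandee}, with $\lambda=1$}]\label{lem:chandee}
Let $L(s)$ be an $L$-function of degree $d$ and conductor one, with gamma factor $\pi^{-ds/2}\prod_{i\le d}\Gamma(\frac{s+\nu_i}2)$, where $\Re\nu_i\ge0$. Suppose that its completion is entire and has all its zeros on the line $\Re s=\frac12$. Write $\log L(s)=\sum_n\beta(n)n^{-s}$ for $\Re s>1$. Then for $x\ge e^2$,
\[
\log|L(\tfrac12)|\le\Re\sum_{n\le x}\frac{\beta(n)v_x(n)}{\sqrt n}+\frac1{\log x}\sum_{i\le d}\log(1+|\nu_i|)+O(d).
\]
\end{lemma}

The second goes back to Littlewood. Put $A_p=\lambda_\phi(p^2)$ and $\theta_p=2T\log p$.

\begin{lemma}\label{lem:littlewood}
Let $Z(s)$ be one of
\[
\zeta(s+2iT),\quad\zeta(s+4iT),\quad L(s,\Sym^2\phi),\quad L(s+2iT,\Sym^2\phi),\quad
\frac{L(s,\Sym^2\phi\times\Sym^2\phi)}{\zeta(s)}.
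\]
Let $z_p$ be its $p$-th coefficient, which is respectively $e^{-i\theta_p}$, $e^{-2i\theta_p}$, $A_p$, $A_pe^{-i\theta_p}$ or $A_p^2-1$. Then, uniformly for $x\ge2$,
\[
\frac{Z'}{Z}(1)\ll\ell,\qquad\log Z(1)\ll\log\ell,\qquad\sum_{p\le x}\frac{z_p}p\ll\log\ell.
\]
\end{lemma}

\begin{proof}
Let $L$ have bounded degree, analytic conductor $\mathfrak q(s)$, and a pole of order $r\ge0$ at $s=1$. Under GRH and GRC, \cite[Theorem 5.17]{IK} gives
\[
-\frac{L'}L(s)=\frac r{s-1}+O(\log\log\mathfrak q(s))\qquad(1\le\Re s\le\tfrac54).
\]
The polar terms are bounded in our first two cases, because $T\ge1$, and they cancel in the last. Hence $Z'/Z(\sigma)\ll\ell$ for $1\le\sigma\le\frac54$. For $\sigma\ge1+1/\ell$ the Euler product gives $\log Z(\sigma)\ll\log\zeta(\sigma)\ll\log\ell$. Integrating $Z'/Z$ extends the bound $\log Z(\sigma)\ll\log\ell$ to all $\sigma\ge1$. Finally, $\sum_{p\le x}z_p/p=\log Z(1+1/\log x)+O(1)$ by GRC and Mertens' estimates.
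\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:3}

In this section we assume Theorem \ref{thm:moment}. Let $\cF$ be the standard fundamental domain, and put $\kappa=\overline{\varphi(\frac12+iT)}$. The squared modulus of the constant term of $E_T$ is $2y+2\Re(\kappa y^{1+2iT})$. Following Zagier \cite{Zag}, we remove this growth by setting
\begin{gather*}
E^\flat(z)=\lim_{s\to1}\Big(E(z,s)-\frac3{\pi(s-1)}\Big),\\
G=2E^\flat+2\Re\big(\kappa E(\cdot,1+2iT)\big),\qquad F=|E_T|^2-G.
\end{gather*}
The function $\Phi(y)=2y+2\Re(\kappa y^{1+2iT})-\int_0^1G\dd x$ is a linear combination of $1$, $\log y$ and $y^{\pm2iT}$, and $F-\Phi$ decays rapidly as $y\to\infty$. So $F\in L^2(\mathbb X)$, and the integrals $\langle E_t,F\rangle$ converge absolutely. Since $G$ is orthogonal to cusp forms, Parseval's identity for $\langle\phi^2,F\rangle$ gives
\begin{multline}\label{eq:parseval}
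\langle\phi^2,|E_T|^2\rangle=\langle\phi^2,G\rangle+\frac3\pi\langle1,F\rangle\\
+\frac1{4\pi}\int_{\mathbb R}\langle\phi^2,E_t\rangle\langle E_t,F\rangle\dd t
+\sum_j\langle\phi^2,\phi_j\rangle\langle\phi_j,|E_T|^2\rangle.
\end{multline}

\subsection{The main term}
Take the constant term of the Laurent expansion of \eqref{eq:RS} at $s=1$. By Stirling's formula and Lemma \ref{lem:littlewood},
\[
2\langle\phi^2,E^\flat\rangle=\frac6\pi\frac{\Lambda'}{\Lambda}(1,\Sym^2\phi)+O(1)
=\frac3\pi\log(\tfrac14+t_\phi^2)+O(\ell).
\]
At $s=1+2iT$ the gamma factors in \eqref{eq:RS} contribute
\[
\ll T^{-1/2}\exp\big(-\tfrac\pi2(|T+t_\phi|+|T-t_\phi|-2t_\phi)\big)\le1,
\]
and the $L$-values contribute at most $\ell^{O(1)}$ by Lemma \ref{lem:littlewood}. Thus
\begin{equation}\label{eq:main1}
\langle\phi^2,G\rangle=\frac3\pi\log(\tfrac14+t_\phi^2)+O(\ell^{O(1)}).
\end{equation}

To compute $\langle1,F\rangle$, let $\cF_Y=\{z\in\cF:y\le Y\}$, and let $Y\to\infty$ with $T$ fixed. The Maass--Selberg relation \cite[Chapter 6]{Iw} and Green's formula give, respectively,
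\begin{align*}
\int_{\cF_Y}|E_T|^2\dd\mu&=2\log Y+2\Re\frac{\kappa Y^{2iT}}{2iT}-\frac{\varphi'}{\varphi}(\tfrac12+iT)+o(1),\\
\int_{\cF_Y}E(\cdot,s)\dd\mu&=\frac{Y^{s-1}}{s-1}-\varphi(s)\frac{Y^{-s}}s.
\end{align*}
Since $\cF_Y$ has area $\pi/3-1/Y$, the second formula also gives $\int_{\cF_Y}E^\flat\dd\mu=\log Y+o(1)$. The terms that depend on $Y$ cancel in the integral of $F$. By Stirling's formula and Lemma \ref{lem:littlewood},
\begin{equation}\label{eq:main2}
\langle1,F\rangle=-\frac{\varphi'}{\varphi}(\tfrac12+iT)=4\Re\frac{\xi'}{\xi}(1+2iT)=\log(\tfrac14+T^2)+O(\ell).
\end{equation}

\subsection{The contribution of the continuous spectrum}
We recall Zagier's evaluation of $\langle E_t,F\rangle$. For $\Re s>1$, the expansion \eqref{eq:fourier}, Ramanujan's identity for $\sum\eta_T(n)^2n^{-s}$ and the Mellin transform of $K_{iT}^2$ give
\[
R(s):=\int_0^\infty\!\!\int_0^1(F-\Phi)\,y^{s-2}\dd x\dd y
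=\frac{\xi(s)^2\xi(s+2iT)\xi(s-2iT)}{\xi(2s)\,|\xi(1+2iT)|^2}.
\]
Folding the integral of $Fy^s$ over the region $y\le1$ onto $\cF$, we also have
\[
R(s)=\int_\cF\big(F(z)E(z,s)-\Phi(y)y^s\mathbf 1_{y>1}\big)\dd\mu-\int_0^1\Phi(y)y^{s-2}\dd y.
\]
The first integral is meromorphic in $\Re s>0$. The continuation of $-\int_0^1\Phi(y)y^{s-2}\dd y$ to $\Re s<1$ is $\int_1^\infty\Phi(y)y^{s-2}\dd y$. Hence $\langle E_t,F\rangle=R(\frac12+it)$.

Together with \eqref{eq:RS}, this shows that $\langle\phi^2,E_t\rangle\langle E_t,F\rangle$ is
\[
\ll\gamma_{t_\phi}(t)\gamma_T(t)\,
\frac{|\zeta(\frac12+it)|^3\,|L(\frac12+it,\Sym^2\phi)|\prod_\pm|\zeta(\frac12+it\pm2iT)|}{|\zeta(1+2it)\zeta(1+2iT)|^2\,L(1,\Sym^2\phi)}.
\]
The fraction is $O((X+|t|)^{1/8})$, by the Lindel\"of bound, Lemma \ref{lem:littlewood} and the classical estimate $1/\zeta(1+2it)\ll\log(2+|t|)$. By \eqref{eq:gamma} and \eqref{eq:mass}, the integral in \eqref{eq:parseval} is $O(X^{-1/8})$.

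\subsection{The contribution of the discrete spectrum}
By \eqref{eq:watson}, \eqref{eq:unfold} and Lemma \ref{lem:littlewood}, the sum in \eqref{eq:parseval} is
\[
\ll\ell^{O(1)}\sum_{\phi_j\text{ even}}\frac{\gamma_{t_\phi}(t_j)\gamma_T(t_j)}{L(1,\Sym^2\phi_j)}\,\cL_j.
\]
For $t_j>2X$ we have $\cL_j\ll t_j^{O(1)}$ by convexity. Since $\sum_{t_j\le K}L(1,\Sym^2\phi_j)^{-1}\ll K^2$ (see \cite{Kuz}), these terms contribute $O(1)$ by \eqref{eq:gamma}. By \eqref{eq:gamma} and Theorem \ref{thm:moment}, the remaining terms contribute
\[
\ll\ell^{O(1)}\sum_{j\in\cJ}w_j\cL_j\ll_\varepsilon(\log X)^{1/2+\varepsilon}.
\]
Inserting these bounds, \eqref{eq:main1} and \eqref{eq:main2} into \eqref{eq:parseval} proves Theorem \ref{thm:main}. \qed

\section{The mixed moment of $L$-functions}\label{sec:4}

\subsection{A mean value of Hecke eigenvalues}

\begin{lemma}\label{lem:kuz}
There is a number $M$, independent of $n$ and with $0<M\ll1$, such that
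\[
\sum_jw_j\lambda_j(n)=M\delta_{n,1}+O(nX^{-1/4})\qquad(n\ge1).
\]
\end{lemma}

\begin{proof}
The function $h$ is even, and it is holomorphic and rapidly decreasing in the strip $|\Im t|\le\frac34$. The Kuznetsov formula (\cite{Kuz}, \cite[Theorem 9.3]{Iw}) therefore gives
\begin{multline*}
\sum_jw_j\lambda_j(n)+\int_{\mathbb R}\frac{h(t)\eta_t(n)}{|\zeta(1+2it)|^2}\dd t\\
=M\delta_{n,1}+2i\sum_{c\ge1}\frac{S(n,1;c)}c\int_{\mathbb R}J_{2it}\Big(\frac{4\pi\sqrt n}c\Big)\frac{h(t)\,t}{\cosh\pi t}\dd t,
\end{multline*}
where $M=\frac1\pi\int_{\mathbb R}h(t)\,t\tanh(\pi t)\dd t$. By \eqref{eq:mass}, we have $M\ll1$, and the integral on the left is $O(nX^{-1/4})$.

On the right, move the contour to $\Im t=-\frac34$. No pole is crossed, because $h(-i/2)=0$. For real $t$ and $u>0$, Poisson's integral gives
\[
J_{3/2+2it}(u)\ll\frac{u^{3/2}}{|\Gamma(2+2it)|}\ll\frac{u^{3/2}e^{\pi|t|}}{(1+|t|)^{3/2}}.
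\]
Also $h(t-\frac{3i}4)\ll h(t)$ and $|\cosh\pi(t-\frac{3i}4)|\gg e^{\pi|t|}$. Since $|S(n,1;c)|\le c$, the sum over $c$ is
$\ll n^{3/4}\sum_cc^{-3/2}\int_{\mathbb R}h(t)\dd t\ll nX^{-1/4}$.
\end{proof}

\subsection{A level-one inequality}
For a nonempty finite set $\cE$ of indices, put
\[
w(\cE)=\sum_{j\in\cE}w_j,\qquad\lambda_\cE(n)=\frac1{w(\cE)}\sum_{j\in\cE}w_j\lambda_j(n).
\]
Averages over $\cE$ are always taken with these weights. Let $x_k=X^{1/(20k)}$. The next lemma uses neither GRH nor GRC.

\begin{lemma}\label{lem:level}
There is an absolute constant $C$ such that, for every $\cE$ and every integer $k\ge1$, we have $w(\cE)<C$ and
\[
\sum_{p\le x_k}\lambda_\cE(p)^2\le\frac{2k}e\Big(\frac C{w(\cE)}\Big)^{1/k},\qquad
\sum_{p\le x_1}\lambda_\cE(p^2)^2\le\frac C{w(\cE)}.
\]
\end{lemma}

\begin{proof}
The bound for $w(\cE)$ is the case $n=1$ of Lemma \ref{lem:kuz}. Let $x=x_k$, which we may assume is at least $2$, and put
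\[
c_p=\lambda_\cE(p),\qquad S=\sum_{p\le x}c_p^2,\qquad P_j=\sum_{p\le x}c_p\lambda_j(p).
\]
The average of $P_j$ over $\cE$ is $S$. By Jensen's inequality and positivity,
\[
w(\cE)S^{2k}\le\sum_jw_jP_j^{2k}
=\sum_{p_1,\dots,p_{2k}\le x}c_{p_1}\cdots c_{p_{2k}}\sum_jw_j\lambda_j(p_1)\cdots\lambda_j(p_{2k}).
\]
By \eqref{eq:hecke}, the last product is a sum of at most $2^{2k}$ terms $\lambda_j(n)$ with $n\le x^{2k}$. We apply Lemma \ref{lem:kuz} to each of them. The error terms contribute
\[
\ll X^{-1/4}(2x)^{2k}\Big(\sum_{p\le x}|c_p|\Big)^{2k}\le X^{-1/4}(4x^3S)^k\le X^{-1/4}x^{5k}S^k=S^k.
\]

A term with $n=1$ occurs only if each prime $p$ appears an even number $2r_p$ of times among the $p_i$. In that case $c_{p_1}\cdots c_{p_{2k}}\ge0$, and the number of such terms is the product of Catalan numbers
\[
\prod_p\frac{(2r_p)!}{r_p!\,(r_p+1)!}\le\prod_p\frac{(2r_p)!}{r_p!\,2^{r_p}}.
\]
The right side counts the pairings of $\{1,\dots,2k\}$ in which paired indices carry equal primes. For a given pairing, the sum over the primes equals $S^k$. There are $(2k-1)!!\ll(2k/e)^k$ pairings, so
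\[
w(\cE)S^{2k}\ll(2k/e)^kS^k.
\]
This is the first inequality.

For the second, take $k=1$, $c_p=\lambda_\cE(p^2)$ and $P_j=\sum_{p\le x}c_p\lambda_j(p^2)$. Since
$\lambda_j(p^2)\lambda_j(q^2)=\lambda_j(p^2q^2)+\delta_{p,q}(\lambda_j(p^2)+1)$,
the same argument gives $w(\cE)S^2\le MS+O(X^{-1/4}x^5S)\ll S$.
\end{proof}

\subsection{Central values of $L$-functions}
Define
\[
a_p=\tfrac32+\tfrac12A_p+\cos\theta_p,\qquad b_p=1+\tfrac12(A_p-1)^2+\cos2\theta_p.
\]
Both lie in $[0,4]$, and
\begin{align*}
a_p^2&=3+\tfrac14(A_p^2-1)+\tfrac32A_p+(3+A_p)\cos\theta_p+\tfrac12\cos2\theta_p,\\
b_p&=2+\tfrac12(A_p^2-1)-A_p+\cos2\theta_p.
\end{align*}
So Lemma \ref{lem:littlewood} gives, for $x\ge2$,
\begin{equation}\label{eq:means}
\sum_{p\le x}\frac{a_p^2}p=3\log\log x+O(\log\ell),\qquad
\sum_{p\le x}\frac{b_p}p=2\log\log x+O(\log\ell).
\end{equation}
The exponent in Theorem \ref{thm:moment} will arise as $\frac12(3-2)$.

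\begin{lemma}\label{lem:central}
For $j\in\cJ$ and $1<x\le X$,
\[
\log\cL_j\le\sum_{p\le x}\Big(\frac{a_pv_x(p)}{\sqrt p}\lambda_j(p)+\frac{b_pv_x(p^2)}{2p}\lambda_j(p^2)\Big)
-\log\log x+O\Big(\frac{\log X}{\log x}+\log\ell\Big).
\]
\end{lemma}

\begin{proof}
We have $\cL_j=|L_j(\frac12)|^{1/2}$, where
\[
L_j(s)=L(s,\phi_j)^3L(s,\Sym^2\phi\times\phi_j)L(s+2iT,\phi_j)L(s-2iT,\phi_j).
\]
Lemma \ref{lem:chandee} applies to $L_j$, with $d=16$ and purely imaginary $\nu_i\ll X$. The local parameters of $L_j$ at $p$ are the products of $\alpha_j(p)^{\pm1}$ with the eight numbers $1,1,1,1,\alpha_\phi(p)^{\pm2},e^{\pm i\theta_p}$. These eight numbers have sum $2a_p$, and their squares have sum $2b_p$. Hence the coefficients of $\frac12\log L_j(s)$ at $p$ and at $p^2$ are
\[
a_p\lambda_j(p)\qquad\text{and}\qquad\tfrac12b_p(\lambda_j(p^2)-1).
\]
Higher prime powers contribute $O(1)$ by GRC. For $x\ge e^2$ the lemma now follows, since by \eqref{eq:means}
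\[
\sum_{p\le x}\frac{b_pv_x(p^2)}{2p}=\sum_{p\le x}\frac{b_p}{2p}+O\Big(\sum_{p\le x}\frac{\log p}{p\log x}\Big)=\log\log x+O(\log\ell).
\]
The case $x=e^2$ gives $\log\cL_j\le O(\log X)$, which implies the assertion for $1<x<e^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:moment}}

\begin{proposition}\label{prop:weak}
Let $0<\varepsilon<\frac14$. For every nonempty $\cE\subset\cJ$,
\[
\min_{j\in\cE}\cL_j\ll_\varepsilon(\log X)^{1/2+7\varepsilon}\,w(\cE)^{-1+\varepsilon}.
\]
\end{proposition}

\begin{proof}
We may assume that the minimum is positive. Let $\delta\in(0,1)$ be a constant to be chosen in terms of $\varepsilon$, and put
\[
m=\Big\lceil\log\frac C{w(\cE)}\Big\rceil,\qquad k=\lceil\delta m\rceil,\qquad y=x_m,\qquad x=x_k.
\]
Then $1\le k\le m$ and $y\le x\le y^{1/\delta}$, so that $\sum_{y<p\le x}1/p\ll_\delta1$. Lemma \ref{lem:level} gives
\[
\sum_{p\le y}\lambda_\cE(p)^2\le2m,\qquad
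\sum_{p\le x}\lambda_\cE(p)^2\le e^{1/\delta}m,\qquad
\sum_{p\le x}\lambda_\cE(p^2)^2\le e^m.
\]
By the first bound and \eqref{eq:means},
\begin{align*}
\sum_{p\le y}\frac{a_p|\lambda_\cE(p)|}{\sqrt p}
&\le\frac{1-2\varepsilon}2\sum_{p\le y}\lambda_\cE(p)^2+\frac1{2(1-2\varepsilon)}\sum_{p\le X}\frac{a_p^2}p\\
&\le(1-2\varepsilon)m+(\tfrac32+6\varepsilon)\ell+O(\log\ell).
\end{align*}
By the other two bounds, the Cauchy--Schwarz inequality and GRC,
\[
\sum_{y<p\le x}\frac{|\lambda_\cE(p)|}{\sqrt p}\ll_\delta\sqrt m,\qquad
\sum_{p\le x}\frac{|\lambda_\cE(p^2)|}p\le\sum_{p\le e^m}\frac3p+\Big(e^m\sum_{p>e^m}\frac1{p^2}\Big)^{1/2}\ll\log2m.
\]
Moreover $\log X/\log x=20k\le20\delta m+20$ and $\log\log x=\ell-\log20k$. Averaging Lemma \ref{lem:central} over $\cE$, we conclude that
\[
\min_{j\in\cE}\log\cL_j\le(1-2\varepsilon)m+(\tfrac12+6\varepsilon)\ell+O(\delta m+\log\ell)+O_\delta(\sqrt m).
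\]
Take $\delta$ to be a sufficiently small absolute multiple of $\varepsilon$. The error terms are then at most $\varepsilon(m+\ell)+O_\varepsilon(1)$. Since $e^m\le eC/w(\cE)$, the proposition follows.
\end{proof}

Now list $\cJ$ as $j_1,\dots,j_N$ with $\cL_{j_1}\ge\dots\ge\cL_{j_N}$. Put $W_0=0$ and $W_n=w_{j_1}+\dots+w_{j_n}$, so that $W_N<C$. Apply Proposition \ref{prop:weak} to each of the sets $\{j_1,\dots,j_n\}$. This gives
\begin{align*}
\sum_{j\in\cJ}w_j\cL_j
&\ll_\varepsilon(\log X)^{1/2+7\varepsilon}\sum_{n\le N}(W_n-W_{n-1})W_n^{-1+\varepsilon}\\
&\le(\log X)^{1/2+7\varepsilon}\int_0^Cu^{-1+\varepsilon}\dd u
\ll_\varepsilon(\log X)^{1/2+7\varepsilon}.
\end{align*}
As $\varepsilon$ is arbitrary, this proves Theorem \ref{thm:moment}, and with it Theorem \ref{thm:main}. \qed

\end{document}
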